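\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\vf}{\varphi}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\liL}{\lambda\in\Lambda}
\newcommand{\Mdual}{\bM^\infty_{1/\nu}}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Modulation Spaces and Localization Operators]{A Short Proof of the
Characterization of Modulation Spaces by Localization Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"orfler and Gr\"ochenig showed that the lattice shifts of a time-frequency
localization operator determine the norm of every modulation space. We prove
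their theorem in full generality without frames, spectral theory, or any form
of Wiener's lemma. A weak limit yields one estimate in a weighted supremum
norm. Applied to finite linear combinations of time-frequency shifts of a
distribution, this estimate yields all the others.
\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform spreads a function on $\rd$ over the
time-frequency plane $\rdd$. One can cut the transform into pieces and turn
each piece back into a function. It is then natural to ask whether the sizes
of these functions still determine the size of the whole transform.

For $z=(x,\omega)\in\rdd$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. The
short-time Fourier transform with window $\vf$ is
\[
 \cV_\vf f(z)=\langle f,\pi(z)\vf\rangle .
\]
A symbol $\sigma\ge0$ on $\rdd$ and a lattice $\Lambda\subseteq\rdd$ give rise
to the family of \emph{localization operators}~\cite{Da88}
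\begin{equation}\label{eq:H}
 H_\lambda f=\int_{\rdd}\sigma(z-\lambda)\,\cV_\vf f(z)\,\pi(z)\vf\,dz ,
 \qquad \liL .
\end{equation}
D\"orfler and Gr\"ochenig~\cite{DG11} answered the question for these
operators. For Schwartz windows and compactly supported symbols their result
reads as follows.

\begin{Th}\label{Th:intro}
Let $\vf\in\mathcal S(\rd)$ be non-zero. Let $\sigma\ge0$ be bounded and
compactly supported, with $\sum_{\liL}\sigma(z-\lambda)\ge A>0$ a.e. Let $m$
be a weight with $m(y+z)\le C(1+|z|)^s m(y)$, and let $1\le p<\infty$. Then
\[
 \int_{\rdd}|\cV_\vf f(z)|^p\,m(z)^p\,dz\;\asymp\;
 \sum_{\liL}\|H_\lambda f\|_2^p\,m(\lambda)^p
\]
for all tempered distributions $f$. In particular, if one side is finite, then
so is the other.
\end{Th}

The left side is the $p$-th power of the norm of the modulation space
$\bM^p_m$. The general statement, Theorem~\ref{Th:Main} below, admits
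$p=\infty$, subexponential weights, and windows and symbols that satisfy only
a weighted integrability condition.

The difficult half is to bound $f$ by its pieces. For the integer lattice and
without weights this was done in~\cite{DFG06} with the Zak transform. The
proof in~\cite{DG11} shows that finitely many eigenfunctions of $H_0$ generate
a multi-window Gabor frame. It depends on multi-window versions of Gabor
duality theory and of the frame criteria in~\cite{Gr07}, and on Wiener's lemma
for twisted convolution~\cite{GL04}. Romero~\cite{Ro12} found a second proof,
which extends to irregular covers and to other coorbit spaces; see
also~\cite{DR14}. He treats exact partitions of unity by a vector-valued
atomic decomposition, and reaches the hypothesis of~\cite{DG11} by means of
Wiener-type results for matrix algebras. Skrettingland~\cite{Sk21} derived the
general norm equivalence from the $\bL^2$-case, using a Janssen representation
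for operator-valued frames and again~\cite{GL04}. He also proved a continuous
analogue, with $\rdd$ in place of $\Lambda$~\cite{Sk22}.

The proof given here inverts no operator. It has two steps.
\begin{itemize}
\item We prove the estimate for the largest space in the scale, $\Mdual$. If
it failed, a weak limit of shifted counterexamples would be a non-zero
distribution with bounded transform that is annihilated by every $H_\lambda$.
The positivity of $\sigma$ rules this out.
\item We apply this one estimate to the finite sums
$\sum b_\lambda\pi(\lambda)^*f$. H\"older's inequality and its converse then
give the result for all exponents and weights. Since these sums automatically
lie in $\Mdual$, we need not know in advance that $f\in\bM^p_m$.
\end{itemize}

The ingredients have precedents. Weak limits of translates go back to
Beurling's work on sampling; see~\cite{GOR15} for their use in Gabor analysis.
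The closest argument is in~\cite[Lemmas~9 and~10]{DG11}, where recentering, a
weak$^*$ limit and the positivity of $\sigma$ are used to produce a frame. We
borrow these three ideas and aim them directly at a norm estimate. Replacing a
weight by equivalent weights that become flat is a device from the theory of
symmetric Banach algebras, used for instance in~\cite{GL06}. Testing on
combinations of translates is familiar from the study of convolution
operators. Here it does the job of the theorems that transfer stability from
one exponent to another, such as those in~\cite{SS09}. What we contribute is
the observation that these elementary devices suffice. The price is that the
lower constant is not explicit, and that the second step needs a lattice, so
the irregular covers of~\cite{Ro12} are not included.

Section~\ref{Se:Prel} fixes the notation and records three elementary
properties of the operators $H_\lambda$. Section~\ref{Se:Main} states and
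proves the theorem. Its last two subsections, which the proof does not need,
treat mixed norms and exponential weights and recover the Gabor frames
of~\cite{DG11}. Results of~\cite{DG11} are numbered as in the arXiv version.

\section{Modulation Spaces and Localization Operators}\label{Se:Prel}

\subsection{Modulation Spaces}
Weights are positive, measurable and locally bounded functions on $\rdd$.
Throughout, $\nu$ is an even weight with $\nu(y+z)\le\nu(y)\nu(z)$, so that
$\nu\ge1$. A weight $m$ is \emph{$\nu$-moderate} if $m(y+z)\le\nu(z)m(y)$. The
\emph{GRS condition} on $\nu$ is
\begin{equation}\label{eq:GRS}
 \lim_{k\to\infty}\nu(kz)^{1/k}=1\qquad\text{for all } z\in\rdd .
\end{equation}

Let $g_0(t)=e^{-\pi t\cdot t}$. The test function space $\bM^1_\nu$ consists
of all $h\in\bL^2(\rd)$ with $\cV_{g_0}h\in\bL^1_\nu(\rdd)$. Its space of
bounded conjugate-linear functionals is $\Mdual$, on which
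$\langle\pi(z)^*f,h\rangle=\langle f,\pi(z)h\rangle$. For $\nu$-moderate $m$
and $1\le p,q\le\infty$, the \emph{modulation space} $\bM^{p,q}_m$ consists of
all $f\in\Mdual$ for which $\|f\|_{\bM^{p,q}_m}=\|m\,\cV_{g_0}f\|_{\bL^{p,q}}$
is finite. We write $\bM^p_m=\bM^{p,p}_m$.

Fix a non-zero window $\vf\in\bM^1_\nu$. Rescaling $\vf$ multiplies all
$H_\lambda$ by the same constant, so we assume $\|\vf\|_2=1$. Put
$\cV=\cV_\vf$ and $\Phi=|\cV\vf|$. We use the following basic facts
from~\cite[Ch.~11 and Thm.~12.2.1]{Gr01}. None of them
requires~\eqref{eq:GRS}.

\begin{itemize}
\item[(a)] $\bM^1_\nu$ is a separable Banach space. The map
$z\mapsto\pi(z)\vf$ is continuous into $\bM^1_\nu$, and
$\|\pi(z)h\|_{\bM^1_\nu}\le\nu(z)\|h\|_{\bM^1_\nu}$. In particular, $\cV f$ is
continuous for $f\in\Mdual$.
\item[(b)] An element $f\in\Mdual$ lies in $\bM^{p,q}_m$ exactly when
$\cV f\in\bL^{p,q}_m$, and
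$\|\cV f\|_{\bL^{p,q}_m}\asymp\|f\|_{\bM^{p,q}_m}$. The dual norm on $\Mdual$
is equivalent to $\sup_z|\cV f(z)|/\nu(z)$.
\item[(c)] Every $f\in\Mdual$ satisfies the reproducing formula
\[
 \cV f(z)=\int_{\rdd}\cV f(w)\,\langle\pi(w)\vf,\pi(z)\vf\rangle\,dw .
\]
Consequently $|\cV f|\le\Phi*|\cV f|$.
\item[(d)] For every $r>0$ the function $\Phi^\#(z)=\sup_{|u|\le r}\Phi(z+u)$
lies in $\bL^1_\nu$.
\item[(e)] Young's inequality holds:
$\|G*F\|_{\bL^{p,q}_m}\le\|G\|_{\bL^1_\nu}\|F\|_{\bL^{p,q}_m}$.
\end{itemize}

Let $\Lambda$ be a lattice of full rank and $Q$ a bounded measurable
fundamental domain, so that the sets $\lambda+Q$ partition $\rdd$. In (d) we
fix $r=2\sup_{u\in Q}|u|$. The norm of $\ell^p_m(\Lambda)$ is
$\|a\|_{\ell^p_m}=\|(a_\lambda m(\lambda))_{\liL}\|_{\ell^p}$. Since $m$ is
moderate,
\begin{equation}\label{eq:seq}
 \|(a_{\lambda+\mu})_{\liL}\|_{\ell^p_m}\le\nu(\mu)\|a\|_{\ell^p_m}
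 \quad(\mu\in\Lambda),
 \qquad
 \|a\|_{\ell^p_m}\asymp
 \Big\|\sum_{\liL}|a_\lambda|\chi_{\lambda+Q}\Big\|_{\bL^p_m}.
\end{equation}

\subsection{Elementary Properties of Localization Operators}
Let $\sigma\in\bL^1_\nu(\rdd)$ be non-negative and let $f\in\Mdual$. By (b),
the integral~\eqref{eq:H} converges absolutely in $\bL^2(\rd)$, and
\begin{equation}\label{eq:triangle}
 \|H_\lambda f\|_2\le\int_{\rdd}\sigma(z)\,|\cV f(\lambda+z)|\,dz<\infty .
\end{equation}
We need two more properties.

\begin{Lem}\label{Le:H}
Let $f\in\Mdual$ and $\lambda,\mu\in\Lambda$.
\begin{itemize}
\item[(i)] $|\cV(\pi(\mu)^*f)(z)|=|\cV f(\mu+z)|$ and
$\|H_\lambda\pi(\mu)^*f\|_2=\|H_{\lambda+\mu}f\|_2$.
\item[(ii)] If $\cV f$ is bounded and $H_\lambda f=0$, then
$\int_{\rdd}\sigma(z-\lambda)|\cV f(z)|^2\,dz=0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) The operators $\pi(\mu)\pi(z)$ and $\pi(\mu+z)$ differ by a factor of
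modulus one. This gives the first identity, and also
\[
 \pi(\mu)H_\lambda\pi(\mu)^*f
 =\int_{\rdd}\sigma(z-\lambda)\,\cV f(\mu+z)\,\pi(\mu+z)\vf\,dz
 =H_{\lambda+\mu}f .
\]

(ii) For every $w\in\rdd$ we have
\[
 0=\langle H_\lambda f,\pi(w)\vf\rangle
 =\int_{\rdd}\sigma(z-\lambda)\,\cV f(z)\,
 \langle\pi(z)\vf,\pi(w)\vf\rangle\,dz .
\]
Multiply by $\overline{\cV f(w)}$ and integrate over $w$. Fubini's theorem
applies because $\cV f$ is bounded and $\sigma,\Phi\in\bL^1$. By (c),
$\int\overline{\cV f(w)}\langle\pi(z)\vf,\pi(w)\vf\rangle\,dw
=\overline{\cV f(z)}$, and the claim follows.
\end{proof}

\section{From One Uniform Estimate to All Norms}\label{Se:Main}

We now state the main theorem of~\cite{DG11}, which is Theorem~8 there.

\begin{Th}\label{Th:Main}
Assume that $\nu$ satisfies~\eqref{eq:GRS}. Let $\vf\in\bM^1_\nu$ be non-zero,
and let $\sigma\in\bL^1_\nu(\rdd)$ be non-negative with
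\begin{equation}\label{eq:cover}
 \sum_{\liL}\sigma(z-\lambda)>0\qquad\text{for a.e. } z\in\rdd .
\end{equation}
Let $m$ be $\nu$-moderate and $1\le p\le\infty$. Then $f\in\Mdual$ lies in
$\bM^p_m$ if and only if $(\|H_\lambda f\|_2)_{\liL}\in\ell^p_m$, and
\[
 \|f\|_{\bM^p_m}\asymp\big\|(\|H_\lambda f\|_2)_{\liL}\big\|_{\ell^p_m}.
\]
\end{Th}

In~\cite{DG11} the sum in~\eqref{eq:cover} is assumed to lie between two
positive constants, which is a special case. Theorem~\ref{Th:intro} follows
because each tempered distribution belongs to $\Mdual$ for
$\nu(z)=C(1+|z|)^t$ with some $t\ge s$.

We first prove the lower estimate for $p=\infty$ and $m=1/\nu$.

\subsection{The Estimate in the Supremum Norm}
Lemma~\ref{Le:H}(ii) needs a bounded transform, whereas elements of $\Mdual$
satisfy only $|\cV f|\le C\nu$. To bridge this gap we replace $\nu$ by
equivalent weights that vary more and more slowly. This is the only use
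of~\eqref{eq:GRS}.

\begin{Lem}\label{Le:flat}
Assume~\eqref{eq:GRS}, and for $n\in\bN$ set
$\nu_n(y)=\inf_{w\in\rdd}\nu(w)\,e^{|y-w|/n}$. Then
$\nu_n\le\nu\le C_n\nu_n$ for some constant $C_n$, and
\begin{equation}\label{eq:flat}
 \nu_n(y+z)\le\min\{\nu(z),\,e^{|z|/n}\}\;\nu_n(y),\qquad y,z\in\rdd .
\end{equation}
\end{Lem}

\begin{proof}
Taking $w=y$ gives $\nu_n\le\nu$. The bound by $e^{|z|/n}$ in~\eqref{eq:flat}
is the triangle inequality. The bound by $\nu(z)$ follows from
$\nu_n(y+z)\le\nu(w+z)e^{|y-w|/n}\le\nu(z)\,\nu(w)e^{|y-w|/n}$.

Write $z=u+\sum_{j=1}^{2d}k_je_j$ with $u\in[0,1)^{2d}$, $k_j\in\bZ$ and the
standard basis vectors $e_j$. Then $\nu(z)\le\nu(u)\prod_j\nu(k_je_j)$, so
\eqref{eq:GRS} implies $\nu(z)\le C_ne^{|z|/n}$. Hence
$\nu(y)\le\nu(w)\nu(y-w)\le C_n\nu(w)e^{|y-w|/n}$ for all $w$, that is,
$\nu\le C_n\nu_n$.
\end{proof}

\begin{Pro}\label{Pro:sup}
Under the hypotheses of Theorem~\ref{Th:Main} there is a constant $C_0$ such
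that
\begin{equation}\label{eq:sup}
 \sup_{z\in\rdd}\frac{|\cV f(z)|}{\nu(z)}\le
 C_0\,\sup_{\liL}\frac{\|H_\lambda f\|_2}{\nu(\lambda)}
 \qquad\text{for all } f\in\Mdual .
\end{equation}
\end{Pro}

\begin{proof}
Suppose that no such constant exists. Each $\nu_n$ is equivalent to $\nu$, so
none exists for $\nu_n$ either. We can therefore choose $f_n\in\Mdual$ with
\[
 \sup_{z\in\rdd}\frac{|\cV f_n(z)|}{\nu_n(z)}=1
 \qquad\text{and}\qquad
 \sup_{\liL}\frac{\|H_\lambda f_n\|_2}{\nu_n(\lambda)}\le\frac1n .
\]
Pick $\lambda_n\in\Lambda$ and $z_n\in Q$ such that
$|\cV f_n(\lambda_n+z_n)|\ge\frac12\nu_n(\lambda_n+z_n)$, and put
$g_n=\pi(\lambda_n)^*f_n/\nu_n(\lambda_n)$. By Lemma~\ref{Le:H}(i)
and~\eqref{eq:flat}, for all $z\in\rdd$ and $\liL$,
\begin{equation}\label{eq:three}
\begin{gathered}
 |\cV g_n(z)|\le\min\{\nu(z),\,e^{|z|/n}\},\qquad
 |\cV g_n(z_n)|\ge\tfrac12e^{-|z_n|/n},\\
 \|H_\lambda g_n\|_2\le\nu(\lambda)/n .
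\end{gathered}
\end{equation}
In particular, $(g_n)$ is bounded in $\Mdual$, the dual of a separable space.
Along a subsequence, $g_n\to g$ in the weak$^*$ sense and $z_n\to z_0$. Then
$\cV g_n\to\cV g$ pointwise. Moreover $\cV g_n(z_n)\to\cV g(z_0)$, because
$\pi(z_n)\vf\to\pi(z_0)\vf$ in $\bM^1_\nu$. Finally,
$\|H_\lambda(g_n-g)\|_2\to0$ by~\eqref{eq:triangle} and dominated convergence,
with majorant $2\nu(\lambda)\,\sigma\nu$. So in the limit~\eqref{eq:three}
becomes
\[
 |\cV g|\le1,\qquad |\cV g(z_0)|\ge\tfrac12,\qquad
 H_\lambda g=0\quad\text{for all }\liL .
\]
By Lemma~\ref{Le:H}(ii) and~\eqref{eq:cover}, $\cV g$ vanishes almost
everywhere. This is impossible, since $\cV g$ is continuous and
$\cV g(z_0)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:Main}}
Let $f\in\Mdual$, and write $a_\lambda=\|H_\lambda f\|_2$.

\emph{The upper estimate.} This half is routine and essentially as
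in~\cite{DG11}. For $y\in\lambda+Q$, fact (c) gives
$|\cV f(\lambda+z)|\le(\Phi^\#*|\cV f|)(y+z)$. Inserting this
into~\eqref{eq:triangle} and writing $\check\sigma(z)=\sigma(-z)$, we get
\begin{equation}\label{eq:upper}
 \sum_{\liL}a_\lambda\chi_{\lambda+Q}\le\check\sigma*\Phi^\#*|\cV f| .
\end{equation}
By (d), (e) and~\eqref{eq:seq}, $\|a\|_{\ell^p_m}\le C\|\cV f\|_{\bL^p_m}$.

\emph{The lower estimate.} Assume that $N=\|a\|_{\ell^p_m}$ is finite. Let
$p'$ be the conjugate exponent, and let $b$ be a finitely supported sequence
on $\Lambda$ with $\|b\|_{\ell^{p'}_{1/m}}\le1$. Then
\[
 h=\sum_{\liL}b_\lambda\,\pi(\lambda)^*f
\]
belongs to $\Mdual$. By Lemma~\ref{Le:H}(i), H\"older's inequality
and~\eqref{eq:seq},
\[
 \|H_\mu h\|_2\le\sum_{\liL}|b_\lambda|\,a_{\lambda+\mu}\le\nu(\mu)\,N
 \qquad\text{for all }\mu\in\Lambda .
\]
Proposition~\ref{Pro:sup}, applied to $h$, now gives for every $z\in\rdd$
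\[
 \Big|\sum_{\liL}b_\lambda\,\cV(\pi(\lambda)^*f)(z)\Big|=|\cV h(z)|
 \le C_0\,\nu(z)\,N .
\]
Fix $z$ and take the supremum over $b$. Since
$|\cV(\pi(\lambda)^*f)(z)|=|\cV f(\lambda+z)|$, the converse of H\"older's
inequality yields
\begin{equation}\label{eq:coset}
 \big\|(\cV f(\lambda+z))_{\liL}\big\|_{\ell^p_m}\le C_0\,\nu(z)\,N .
\end{equation}
It remains to integrate over $z\in Q$. For $p<\infty$,
\[
 \|\cV f\|_{\bL^p_m}^p
 =\int_Q\sum_{\liL}|\cV f(\lambda+z)|^p\,m(\lambda+z)^p\,dz
 \le(C_0N)^p\int_Q\nu(z)^{2p}\,dz .
\]
For $p=\infty$ the same reasoning gives
$\|\cV f\|_{\bL^\infty_m}\le C_0N\sup_Q\nu^2$. By (b), $f\in\bM^p_m$ and
$\|f\|_{\bM^p_m}\le CN$. \hfill\qed

\subsection{Mixed Norms and Exponential Weights}
The same argument proves the mixed-norm version~\cite[Thm.~11]{DG11}.

\begin{Th}\label{Th:mixed}
Assume the hypotheses of Theorem~\ref{Th:Main}, and let $1\le p,q\le\infty$.
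Then $f\in\Mdual$ lies in $\bM^{p,q}_m$ if and only if
$\sum_{\liL}\|H_\lambda f\|_2\,\chi_{\lambda+Q}\in\bL^{p,q}_m$, and the norms
of $f$ and of this function are equivalent.
\end{Th}

\begin{proof}
The upper estimate follows from~\eqref{eq:upper} and (e). For the lower one,
put $\|c\|_*=\|\sum_\lambda|c_\lambda|\chi_{\lambda+Q}\|_{\bL^{p,q}_m}$ and
$N=\|a\|_*$, with $a_\lambda=\|H_\lambda f\|_2$. A shift by $\mu$ increases
$\|\cdot\|_*$ at most by the factor $\nu(\mu)$. Moreover, $\|c\|_*$ is the
supremum of $|\sum b_\lambda c_\lambda|$ over those finitely supported $b$ that
satisfy $\sum|b_\lambda c'_\lambda|\le\|c'\|_*$ for all sequences $c'$. Indeed,
apply the Hahn--Banach theorem to the finite sections of $c$ and use monotone
convergence. With these sequences $b$, the proof of~\eqref{eq:coset} shows
\[
 \|F_z\|_{\bL^{p,q}_m}\le C_0\,\nu(z)\,N,\qquad\text{where }
 F_z=\sum_{\liL}|\cV f(\lambda+z)|\,\chi_{\lambda+Q}.
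\]
For $z,u\in Q$ we have $\Phi(y-\lambda-z)\le\Phi^\#(y-\lambda-u)$. Averaging
over $u$ and using (c), we obtain
\[
 |\cV f(y)|\le\int_Q\sum_{\liL}|\cV f(\lambda+z)|\,\Phi(y-\lambda-z)\,dz
 \le\frac1{|Q|}\int_Q(\Phi^\#*F_z)(y)\,dz .
\]
Minkowski's inequality and (e) give $\|\cV f\|_{\bL^{p,q}_m}\le CN$.
\end{proof}

\begin{rem}
If $\sigma\in\bL^1_{\nu^2}$, for instance if $\sigma$ has compact support, then
Theorems~\ref{Th:Main} and~\ref{Th:mixed} hold without~\eqref{eq:GRS}, and
hence for exponential weights. In this case Lemma~\ref{Le:H}(ii) holds for
every $f\in\Mdual$, since Fubini's theorem is justified by
\[
 \iint\sigma(z-\lambda)\,\nu(z)\,\Phi(w-z)\,\nu(w)\,dw\,dz
 \le\nu(\lambda)^2\,\|\sigma\|_{\bL^1_{\nu^2}}\|\Phi\|_{\bL^1_\nu}.
\]
One may then skip Lemma~\ref{Le:flat} and take $\nu_n=\nu$ in the proof of
Proposition~\ref{Pro:sup}. The limit $g$ satisfies $H_\lambda g=0$ for all
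$\lambda$ and $|\cV g(z_0)|\ge(2\sup_Q\nu)^{-1}$, which gives the same
contradiction.
\end{rem}

\subsection{Gabor Frames of Eigenfunctions}
The key lemma of the original proof, \cite[Lemma~9]{DG11}, now becomes a
consequence of the theorem. Deriving frames from the norm equivalence by
discarding small eigenvalues is an idea of D\"orfler and Romero~\cite{DR14}.

The operator $H_0$ is positive and of trace class on $\bL^2(\rd)$. Let
$c_1\ge c_2\ge\dots$ be its non-zero eigenvalues, with orthonormal
eigenfunctions $\vf_j$. If there are only $n$ of them, put $c_{n+1}=0$. Each
$\vf_j=c_j^{-1}H_0\vf_j$ lies in $\bM^1_\nu$, because for $f\in\bL^2$ the
integral~\eqref{eq:H} converges absolutely in $\bM^1_\nu$.

\begin{Cor}
Assume the hypotheses of Theorem~\ref{Th:Main}, and in addition
$\sum_{\liL}\sigma(z-\lambda)\le B$ a.e. Then
$\{\pi(\lambda)\vf_j:\liL,\ 1\le j\le n\}$ is a frame for $\bL^2(\rd)$ for
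some $n\in\bN$.
\end{Cor}

\begin{proof}
For $f\in\bL^2$ put $s_j=\sum_{\liL}|\langle f,\pi(\lambda)\vf_j\rangle|^2$.
Since $H_\lambda=\pi(\lambda)H_0\pi(\lambda)^*$, Theorem~\ref{Th:Main} with
$p=2$ and $m=1$ provides $\alpha>0$ with
\[
 \sum_jc_j^2s_j=\sum_{\liL}\|H_\lambda f\|_2^2\ge\alpha\|f\|_2^2 .
\]
On the other hand,
$\sum_jc_js_j=\sum_\lambda\langle H_\lambda f,f\rangle\le B\|f\|_2^2$. Hence
$\sum_{j>n}c_j^2s_j\le c_{n+1}B\|f\|_2^2$, and
\[
 \frac{\alpha-c_{n+1}B}{c_1^2}\,\|f\|_2^2\le\sum_{j=1}^ns_j
 \le\frac{B}{c_n}\,\|f\|_2^2 .
\]
It suffices to choose $n$ with $c_{n+1}<\alpha/B$.
\end{proof}

\end{document}
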